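# The Slide and the Staircase are Optimal for Long Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1931, Alfred Tarski asked how many pieces are needed to dissect a unit square into an $x\times\frac1x$ rectangle. Since 1932 the answer has been known to be $\lceil x\rceil$ or $\lceil x\rceil+1$, and the smaller value is attained when $x=n+1/p$ for positive integers $n,p$. We prove that for all sufficiently large $x$ it is attained in no other case, when the pieces are polygons moved by translation and rotation. The proof follows boundary segments through a matching diagram to show that no piece can be tilted, and then counts the links of a second diagram.

## 1 Introduction

A ***dissection*** cuts one polygon into pieces that can be reassembled into another. Polygons of equal area always have one [5], but minimizing the number of pieces is NP-hard [2]. Lower bounds are scarce even for specific shapes, because a piece may have arbitrarily many sides.

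Cohn [3] determined, up to a constant factor, the number of pieces needed to turn a long triangle into a square. Kranakis, Krizanc, and Urrutia [6] did the same for regular polygons. Demaine, Kamata, and Uehara [4] obtained an exact result: without flips, the equilateral triangle and the square need four polygonal pieces. A recent preprint [12] excludes two-piece dissections of regular polygons with at least five sides into rectangles.

An older question of this kind is due to Tarski [10]. For $x\ge1$, let $\tau(x)$ be the fewest pieces in a dissection of the unit square into an $x\times\frac1x$ rectangle. Tarski asked for the function $\tau$. His exchange with Moese [9, 11], translated in [8], gave rise to the plank problem and to the bounds
$$\lceil x\rceil\le\tau(x)\le\lceil x\rceil+1 .$$
A "slide" dissection gives the upper bound, and a "staircase" attains the lower bound when $x=n+1/p$. Tarski conjectured that for $1<x<2$ the lower bound is attained only at these values. As we recall, he later reported an unpublished proof by Lindenbaum and Waraszkiewicz. We know of no $x>2$ for which the larger value had been proved necessary.

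**Theorem 1.1.** *There is a constant $x_0$ with the following property. For $x\ge x_0$, and for polygonal pieces that may not be flipped,*
$$\tau(x)=\begin{cases}\lceil x\rceil&\text{if }x=n+1/p\text{ for positive integers }n,p,\\ \lceil x\rceil+1&\text{otherwise.}\end{cases}$$

For example, if $M$ is a large integer that is not a perfect square, turning an $M\times1$ rectangle into a square takes exactly $\lceil\sqrt M\rceil+1$ pieces.

The theorem falls short of Tarski's full question in two ways. It leaves a bounded range of $x$, and we do not compute $x_0$. Also, like [4], it forbids flips.

### 1.1 Overview

The main tool is the edge matching diagram of [4]. Gluing the pieces alternately as in the square and as in the rectangle carries a boundary segment along a path of segments of equal length. Here we also track how the segment turns. A long segment cannot turn far inside a thin strip, which restricts the possible paths however many sides the pieces have.

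Section 2 fixes notation and recalls the classical bounds. Section 3 develops two matching diagrams, the second of which settles the case where no piece is tilted. Section 4 outlines the rest and treats one example. Section 5 excludes tilted pieces.

## 2 Preliminaries

A ***polygon*** is the closure of a bounded connected open set whose boundary consists of finitely many segments. Put
$$w=1/x,\qquad Q=[0,1]^2,\qquad R=[0,x]\times[0,w].$$
A dissection consists of polygons $P_1,\dots,P_N$ tiling $Q$, and orientation-preserving isometries $g_j$ such that the $g_jP_j$ tile $R$. We use coordinates $(s,y)$ in $Q$, and call its left and right sides the ***walls***.

The ***plank*** of $P_j$ is $\Pi_j=g_j^{-1}(\mathbb R\times[0,w])$. Its two boundary lines are its ***rails***, and their angle $\theta_j\in(-\pi/2,\pi/2]$ with the horizontal is its ***tilt***. A piece is ***active*** if its plank overlaps another plank in positive area within $Q$. For nonvertical planks we also use the following terms.

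- The ***cell*** of $P_j$ is $\Pi_j\cap([0,1]\times\mathbb R)$. Its two vertical sides are its ***ends***.
- The ***frame*** $F_j$ is the projection of the cell's image under $g_j$ onto the long axis of $R$. The frames cover $[0,x]$.
- The ***cross-section*** at $s$ is $\Pi_j\cap(\{s\}\times\mathbb R)$. It has length $w_j=w/\cos\theta_j$.
- $P_j$ is ***full*** at $s$ if it contains this cross-section. It ***touches a rail*** at $s$ if it contains the corresponding endpoint.

**Lemma 2.1** (Bang [1]). *Consider finitely many planks of width $w$ with unit normals $u_j$, and let $w'>w$. For every point $z$, some point $z+\frac{w'}2\sum_j\pm u_j$ lies in none of the planks.*

**Proposition 2.2** (classical). *We have $\lceil x\rceil\le\tau(x)\le\lceil x\rceil+1$, and $\tau(n+1/p)=n+1$.*

*Proof.* If $Nw<1$, Lemma 2.1 at the center of $Q$ gives an uncovered point. For $n<x\le n+1$, remove $n-1$ rectangles $1\times w$ from each shape. What remains is an $\ell\times w$ and a $1\times\ell w$ rectangle, where $1<\ell=x-n+1\le2$. The slide dissects these with at most three translated pieces, and the staircase uses two when $\ell=(p+1)/p$; see [5]. ∎

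From now on, $n<x<n+1$ and $N=n+1$. In particular, $nw<1$.

## 3 Matching Diagrams

### 3.1 Edge Matching Diagram

We use a pointwise version of the diagram in [4]. Assume that the pieces are simple polygons, as Lemma 5.1 will show.

The nodes are the boundary points of the pieces, taken separately for each piece. A ***branch point*** is a point of $Q$ or $R$ lying on at least three regions, where the exterior counts as a region. Away from branch points, two nodes are joined by a ***$Q$-link*** if they coincide in $Q$, and by an ***$R$-link*** if they coincide in $R$. A node lying on $\partial Q$ or $\partial R$ lacks the corresponding link and is called ***terminal***. Every node has degree at most two, and nodes on a piece's own rails are terminal.

A ***track*** is a finite sequence of congruent boundary segments, joined alternately by the two kinds of link, that cannot be extended at either end. Since there are no flips, angles change as follows.

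**Observation 3.1.** *Modulo $\pi$, an $R$-link from $P_i$ to $P_j$ adds $\theta_j-\theta_i$ to the angle of a segment in $Q$. A $Q$-link from $P_i$ to $P_j$ adds $\theta_i-\theta_j$ to its angle in $R$.*

**Lemma 3.2.** *Consider a set of pieces that includes all active pieces and has $b$ nodes at branch points. Its terminal boundary is covered, up to finitely many points, by $O(b+1)$ segments that each start a track.*

*Proof.* An inactive piece is the intersection of its plank with $Q$, so a path entering it ends there.

The terminal boundary consists of $O(b+1)$ segments. Follow their links, splitting a segment and its predecessors whenever a branch point lies in its interior. A generic node lies on a single path, which is followed at most once from each end. Hence each of the $b$ nodes causes at most two splits. Each resulting sequence is finite, because its segments have a fixed positive length and the total perimeter is finite. ∎

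### 3.2 Row Matching Diagram

The next lemma holds for every $n\ge1$. It uses Levitt's cost inequality [7]: if finitely many measure-preserving partial bijections of a standard finite measure space generate a graph whose components are almost all infinite, then the measures of their domains sum to at least the measure of the space.

**Lemma 3.3.** *If all tilts are zero, then $x=n+1/p$ for some integer $p$.*

*Proof.* Take the horizontal rows of $Q$ and of $R$ as nodes. For each piece, link each row of $Q$ that meets its interior to the corresponding row of $R$. Discard the countably many components that include a row containing a side of a piece.

The nodes have measure $1+w$, while the links have measure at most $(n+1)w<1+w$. On the infinite components, links have at least the measure of nodes, by Levitt's inequality. The same holds on the finite components containing a cycle. So some component is a finite tree.

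Suppose this tree has $q$ rows of $Q$ and $p$ rows of $R$. Summing the lengths in which these rows meet the pieces gives $q=px>pn$. A row of $R$ has at most $n+1$ links, so $p+q-1\le(n+1)p$. Thus $q=np+1$. ∎

## 4 Proof Overview and Example

Suppose Theorem 1.1 fails, and take a sequence of counterexamples with $n\to\infty$. The symbols $O$ and $o$ refer to this sequence, and we pass to subsequences freely. A segment or set is ***long*** if its measure is bounded below by a positive constant. A statement holds ***in the bulk*** if it holds beyond some distance $o(1)$ from the walls.

Lemma 5.1 shows that, after possibly turning $Q$ by $\pi/2$,
$$\theta:=\max_j|\theta_j|=O(w).$$
By Lemma 3.3, $\theta>0$. Reflecting both $Q$ and $R$ changes the signs of all tilts, and we use this to make a chosen tilt positive. A long segment in a plank has angle $O(w)$. Along a track of long segments, Observation 3.1 therefore holds without reduction modulo $\pi$.

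We will show that two frames nearly coincide, and then obtain a contradiction near the ends of the cells. The ends are essential. Lines of slope $1/n$ through the points $(0,i/n)$ cut $Q$ into $n+1$ pieces that form a *parallelogram* of base $\sqrt{n^2+1}$.

The ***lower stack*** is the longest sequence $\mathbb R\times[0,w],\ \mathbb R\times[w,2w],\dots$ occurring among the planks. The ***upper stack*** is defined in the same way from the top of $Q$. Their planks are ***stacked***. At most $n$ planks are stacked, so the two stacks leave a horizontal ***band*** $G\subset Q$ of positive height.

If at most two planks are unstacked, then Lemma 5.1 shows that only $O(1)$ pieces are active and that Lemma 3.2 applies with $b=O(1)$. The following example also borrows Lemma 5.2. Neither borrowed lemma depends on it.

**Lemma 4.1.** *Suppose that only one piece $T$ is unstacked. Then both stacks are nonempty. The pieces $A$ and $B$ whose planks lie just above and below the band share a long segment in $R$.*

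*Proof.* Take the tilt of $T$ to be $\theta$. We have $G\subset T$, and $G$ has height $1-nw$. The plank of $T$ can reach beyond those of $A$ and $B$ only if
$$1-nw<w/\cos\theta-w,\tag{1}$$
and then only within $O(w\theta)$ of a wall. So all pieces other than $A,B,T$ are full in the bulk.

Consider the rails of $T$, the lower rail of $A$, and the upper rail of $B$. By Lemma 5.2(b), one of them is touched on a long set. Thus some track of long segments begins with a $Q$-link between $T$ and a horizontal piece. If a stack is empty, start instead from the side of $Q$ contained in $T$, and treat the exterior as a horizontal piece.

The angle in $R$ is zero at both ends of this track. Each $Q$-link adds $\theta$ when it leaves $T$ and subtracts $\theta$ when it enters $T$. Hence two successive $Q$-links go in opposite directions. The $R$-link between them cannot join $T$ to itself, so it joins $A$ to $B$. ∎

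## 5 Main Proof

### 5.1 Geometric Lemmas for Planks and Frames

**Lemma 5.1.** *After possibly turning $Q$ by $\pi/2$, all tilts are $O(w)$. The planks are distinct and the pieces are simple. Each cell meets $O(1)$ other cells, each frame meets $O(1)$ other frames, and each piece has $O(1)$ branch points.*

*Proof.* By Lemma 2.1 at the center of $Q$, either $\sum\cos\theta_j\ge x$ or $\sum|\sin\theta_j|\ge x$. Turn $Q$ so that the first holds. Then $\sum(1-\cos\theta_j)<1$, and Cauchy–Schwarz gives $\sum|\sin\theta_j|\le\sqrt{2N}$.

Omit $\Pi_k$ and apply Lemma 2.1 at $(\frac18,\frac12)$ and at $(\frac78,\frac12)$. Since $nw<1$, we obtain interior points of $P_k$ that lie in no other plank and have abscissas $\frac18+o(1)$ and $\frac78+o(1)$. So the planks are distinct, and no piece encloses another. In particular, the pieces are simple. Also $\cos\theta_k\ge\frac12$, whence $w_k\le2w$ and $\sum w_k\le1+3w$.

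Choose a path in the interior of each piece crossing the zone $\frac14\le s\le\frac34$. These paths are disjoint, so we may number them from bottom to top. On either side of the zone, the height $y_k$ of the endpoint of path $k$ satisfies
$$y_k-2w\le\sum_{l<k}w_l,\qquad 1-y_k-2w\le\sum_{l>k}w_l .$$
Thus $y_k=\sum_{l<k}w_l+O(w)$ on both sides. This bounds the tilts and the number of cells meeting a given cell.

The frames have length $1+O(w^2)$ and cover $[0,x]$, so each meets $O(1)$ others. Finally, three regions with disjoint connected interiors have at most two common points, since $K_{3,3}$ is not planar. ∎

In particular, a piece touches each of its rails along $O(1)$ intervals.

Put $\Theta=w\sum|\theta_j|=O(\theta)$. Since $|F_j|=1+O(w|\theta_j|)$, the frames have total ***excess***
$$e=\sum|F_j|-x=1-(x-n)+O(\Theta).$$
Call $P_j$ ***crowded*** at $s$ if the projection of its cross-section onto the axis of $R$ meets another frame or leaves $[0,x]$. A piece that is not crowded is full. Let $z$ be the measure of the points that lie in at least three frames, or in a frame but outside $[0,x]$.

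**Lemma 5.2.**

(a) *Summed over all pieces, the measure of crowded abscissas is at most $2e-z+O(\Theta)$.*

(b) *Summed over all rails, the measure of untouched abscissas is at most $2+o(1)$.*

*Proof.* (a) A point of $[0,x]$ lying in $k\ge2$ frames contributes $k-1$ to the excess and crowds $k$ pieces. A point outside $[0,x]$ lying in $k$ frames contributes $k$ to both counts. Converting from the axis of $R$ to abscissas costs $O(w|\theta_j|)$ for $P_j$.

(b) The touched parts of the rails form the two long sides of $R$. Their horizontal projections in $Q$ have total length $2x-O(\Theta)$, out of a possible $2N$. ∎

### 5.2 Enumeration of Patterns

Two pieces form a ***block*** if their frames differ by $o(1)$. A block uses all but $o(1)$ of the excess, so every other piece is full in the bulk. The block and the other pieces then line up along $R$ as $n$ ***units***. Consecutive units meet at a ***joint***, within $o(1)$ of the ends of their cells. We add a dummy unit of tilt zero beyond each end of $R$, whose boundary is that end of $R$.

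We say there are ***three stacks*** if the unstacked planks all have tilt $\theta$ and can be ordered so that each shares a rail with the next. The tilted stack then overlaps the upper and lower stacks at two ***seams***. An empty stack is replaced here by the half-plane above or below $Q$. The vertical overlaps $u(s)$ and $u'(s)$ are nonnegative on $[0,1]$, have slopes $\tan\theta$ and $-\tan\theta$, and satisfy
$$u+u'=\sum w_j-1=w\bigl(1-(x-n)+O(\Theta)\bigr).\tag{2}$$

If $P$ is one of the two pieces at a seam, let $P^*$ be the other. The ***cut line*** of $P$ is the line bounding the stack of $P^*$ at that seam. The ***body*** of $P$ is the part of its cell on the side of this line away from $P^*$.

We reduce to two cases.

- ***Case A.*** There are three stacks. A piece $X$ at the upper seam and a piece $Y$ at the lower seam have equal tilts, are not consecutive, and form a block. The map $g_Y^{-1}g_X$ is a translation taking the cut line of $X$ to that of $Y$.
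- ***Case B.*** Exactly two pieces $X,Y$ are unstacked. They form a block, and $x-n=O(w\theta)$.

**Lemma 5.3.** *If exactly one piece is unstacked, then Case A holds.*

*Proof.* Use the notation of Lemma 4.1. The length $\lambda=|F_A\cap F_B|$ is bounded below. Since $e\le1+o(1)$, the frame $F_T$ overlaps $F_A\cup F_B$ in length at most $1-\lambda+o(1)$. So one end of $F_T$ is at distance at least $\lambda-o(1)$ from this union. After possibly turning $Q$ by $\pi$, we also have $|F_T\cap F_B|=o(1)$.

Because $G\subset T$ and the remaining pieces are full in the bulk, $F_T$ meets their frames, or leaves $[0,x]$, in length $o(1)$. Hence $T$ is full on a long interval.

Follow a track of long segments from the lower rail of $T$. It enters $B$, passes by an $R$-link to $A$, and returns by a $Q$-link to $T$, where its angle in $R$ is zero. If it continued, it would alternate between $A$ and $T$, losing $\theta$ in each round, and could never end. So it ends here, on the upper rail of $T$.

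Thus $g_A^{-1}g_B$ takes the lower rail of $T$ to the upper rail. Since $B$ lies below the former and $A$ above the latter, this map is a translation. It takes $\Pi_B$ to $\Pi_A$, so its horizontal component $\delta$ satisfies
$$\delta\tan\theta=(1-nw)-(w/\cos\theta-w).$$

If $\delta>0$, then (1) fails, and all pieces other than $A,B,T$ are rectangles. The far end of $T$ includes a segment of a wall, which is slanted in $R$. Neither a rectangle nor an end of $R$ can match it. So $\delta\le0$, which gives $\delta=O(w\theta)$. This is Case A with $X=A$ and $Y=B$. ∎

**Lemma 5.4.** *If at least two pieces are unstacked, then Case A or Case B holds.*

*Proof.* **Step 1: typical abscissas.** Ignore the finitely many abscissas of corners of pieces, and of crossings among the rails and the lines $y=0,1$. At any other abscissa, the full pieces form ***runs*** of parallel abutting planks. The remaining intervals are ***gaps***. A run reaching the top or bottom of $Q$ consists of stacked planks.

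If $P_j$ meets two gaps, its cross-section strictly contains that of some $P_k$. For a given pair, this happens on a set of measure at most
$$\frac{w_j-w_k}{|\tan\theta_j-\tan\theta_k|}\le w|\sin\theta_j|.$$
So outside a set of measure $O(\Theta)$, no piece meets two gaps. There at least two pieces are non-full, since otherwise $n$ planks would be stacked.

Lemma 5.2(a) now gives $x-n=O(\Theta)$ and $z=O(\Theta)$. It also shows that, outside a set of measure $O(\Theta)$, exactly two pieces are crowded, both are non-full, and neither meets two gaps. Call these abscissas ***typical***. They are of two kinds.

- At a ***split*** abscissa, there are two gaps, each filled by one piece.
- At an ***unsplit*** abscissa, there is one gap. Exactly two pieces are then unstacked, and they fill the band. Its height $h=w+(1-nw)$ satisfies $w<h=w+O(w^2\theta)$.

**Step 2: hollow pieces.** Call a piece ***hollow*** if, on a long set of abscissas, it touches both rails but is not full. We claim:

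(H) *If a piece touches neither rail on a long set, then another piece is hollow.*

Indeed, it then touches neither rail on a long interval. Since $z=o(1)$, over a long part of the corresponding interval of $R$ there is exactly one other frame. The piece with that frame touches both rails there. It is crowded, and hence non-full at typical abscissas. This proves (H).

Next we show that no piece is hollow. Suppose $X$ is. The typical abscissas that witness this are unsplit, so there is just one other unstacked piece $Y$. The cross-section of $X$ lies in the band on a long set. Hence $\theta_X=O(w^2\theta)$, and the cell of $X$ lies within $O(w^2\theta)$ of the band. We may take $\theta_Y=\theta$. In particular, no other piece is hollow.

If $Y$ were full at a typical abscissa, that abscissa would be split, with $Y$ alone in the middle run. Then $X$ would fill a gap and touch neither rail, as it is neither stacked nor parallel to $Y$. By (H), $Y$ is therefore non-full outside a set of measure $o(1)$. Overlaps with $F_Y$ thus use all but $o(1)$ of the excess, so every long $R$-link involves $Y$.

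At the unsplit abscissas, $Y$ reaches the top or bottom of the band. Follow a track of long segments from there. Its first $R$-link leaves $Y$ and changes the angle in $Q$ from $0$ to $-(1+o(1))\theta$. The next link must return to $Y$, because the other planks overlap one another in thickness only $O(w^2\theta)$. This repeats, with the angle decreasing each time, and the track never ends. So no piece is hollow.

**Step 3: finding the block.** If the split abscissas have measure $o(1)$, then the two unstacked pieces are the only crowded pieces outside a set of measure $o(1)$. Since $z=o(1)$, they form a block, and Case B holds.

Otherwise the split abscissas form a long set. Beyond any fixed distance from the walls, only $O(1)$ pieces are ever crowded. By Step 2, there is therefore a split abscissa at which both non-full pieces touch a rail. Each of their planks abuts an adjacent run or a side of $Q$, so there are three stacks.

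By (2), both $u(s)$ and $u'(s)$ are less than $w$ outside a set of measure $O(w)$. At the remaining typical abscissas, exactly one piece at each seam is non-full, and there it coincides with its body.

Some $X$ at the upper seam is non-full on a long set. The points of its cut line are $R$-linked to $O(1)$ pieces. For each of these, the abscissa changes by an affine map of slope $\pm1+o(1)$. So some segment of this cut line is linked to the cut line of another piece $Y$.

In $R$, a cut line has angle $\theta$ in a horizontal piece and $-\theta$ in a tilted piece. Thus $Y$ is the piece at the lower seam with the same tilt as $X$. One body lies above its cut line and the other below, so $g_Y^{-1}g_X$ is a translation. Let $\delta$ be its horizontal component. The two bodies together span the width of $R$, so
$$u(s)+u'(s+\delta)=w_X .$$
By (2), $|\delta|\tan\theta=O(w\Theta)$, and so $\delta=O(w)$. Hence $X,Y$ form a block. If they are consecutive we have Case B, and otherwise Case A. ∎

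### 5.3 Proofs for Individual Cases

**Lemma 5.5.** *Case A is infeasible.*

*Proof.* Let $\alpha$ be the tilt of $X$ and $Y$, let $\beta$ be the other element of $\{0,\theta\}$, and put $d=\beta-\alpha\neq0$. By (2), the bodies of $X$ and $Y$ overlap no other plank, so they belong to $X$ and $Y$. Apart from the pairs $(X,X^*)$ and $(Y,Y^*)$, planks overlap only in ***slivers*** of thickness $o(w)$.

The ***hook*** of $X$ or $Y$ is its part outside its body. The translation $g_Y^{-1}g_X$ sends the hook of $X$ to the body side of the cut line of $Y$. The image must therefore lie beyond the cell of $Y$. The same holds with $X$ and $Y$ exchanged. So the hooks lie within $o(1)$ of opposite walls, and at opposite ends of the block.

Call the end of $X^*$ or $Y^*$ at the corresponding wall ***hooked***. There are at most two hooked ends, both in pieces of tilt $\beta$. We measure angles in $Q$ from the vertical, and use the following fact.

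(∗) *Suppose a unit other than the block has, at a joint, boundary of length $(1-o(1))w$ along a segment of small nonzero angle. Then that end of the unit is hooked, and all but $o(w)$ of this boundary is shared in $Q$ with the hook.*

This holds because such a segment is not on a wall, and only $o(w)$ of it lies in slivers. A dummy unit has no such boundary.

There is a tilted unit other than the block. Walk from it, away from the block, until reaching a unit of tilt zero. This gives a joint between units of tilts $\alpha$ and $\beta$, neither of which is the block.

The unit of tilt $\alpha$ is a dummy or fills its cell except for slivers. So the other unit has boundary of angle $d$ there. By (∗), this joint uses one hooked end, and one hook has boundary of angle $d$.

In $R$, this boundary lies beyond the other cell of the block. It is therefore shared with the unit next to the block, where its angle is $d$ or $2d$. By (∗), this second joint uses the second hooked end. Hence the angle is $2d$, and the other hook has boundary of angle $2d$.

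Finally, that boundary is shared with the unit at the other end of the block, where its angle is $2d$ or $3d$. By (∗), there is a third hooked end, a contradiction. ∎

In Case B, shift coordinates so that the band is $G=[0,1]\times[0,h]$, where $w<h=w+O(w^2\theta)$. Put $g=g_X^{-1}g_Y$.

**Lemma 5.6.** *In Case B, we may assume that $X$ and $Y$ both have tilt $\theta$ and that $g$ is the translation by $v=(\delta,h)/k$, where $k$ is a positive integer and*
$$h-\delta\tan\theta=w/\cos\theta.\tag{3}$$
*Consequently, $\delta=O(w^2)$ and $\delta>-w\tan(\theta/2)$.*

*Proof.* Consider the tracks of long segments starting on the top and bottom of $G$. By Lemma 3.2, with a small enough length threshold they cover nine tenths of each. Each alternates between $X$ and $Y$ until it reaches a rail of one of them, or the top or bottom of $G$.

Suppose $d=\theta_Y-\theta_X\ne0$. A track entering $X$ first gains angle $d$ in every round. It can only end on a rail of $X$, so $\theta_X=jd$ for some $j\ge0$. A track entering $Y$ first similarly gives $\theta_Y=-j'd$ with $j'\ge0$. These equations are incompatible. Thus one piece, say $X$, contains nine tenths of both the top and the bottom of $G$. This forces
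$$h+\tfrac12|\tan\theta_X|\le w/\cos\theta_X,$$
contradicting $h>w$. So both tilts equal $\theta$, and all these tracks end on the top or bottom of $G$.

Suppose $g$ is a half-turn. A track from the top must leave $X\cup Y$ after its first $R$-link, since a second would put $X$ or $Y$ above the initial segment. It leaves through the top again, so the center of $g$ lies on $y=h$. In the same way the center lies on $y=0$, which is absurd.

So $g$ is a translation by some vector $v$. Name the pieces so that a track from the top enters $X$. Its segments move by $-v$ in each round, and it ends on the bottom. Thus $kv=(\delta,h)$ for some $k\ge1$, and some line parallel to $v$ crosses $G$ at distance bounded below from the walls.

Because $X,Y$ form a block, $|v|=o(1)$. Almost everywhere in the bulk,
$$1_G=1_X+1_Y,\qquad 1_{\Pi_X}=1_X+1_{Y+v}.$$
Integrate along a generic line of the kind just found. Its chords in $G$ and in $\Pi_X$ have equal length, so $|h-\delta\tan\theta|=w/\cos\theta$.

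The two planks cover $G$, so $h+\tan\theta\le2w/\cos\theta$. Together with $|\delta|\le1$, this fixes the sign and proves (3). The bounds on $\delta$ follow from $w<h=w+O(w^2\theta)$. ∎

**Lemma 5.7.** *Case B is infeasible.*

*Proof.* Let $W=X\cup Y$ and $W'=X\cup(Y+v)$. Then $W'$ is the block as it appears in $R$, drawn inside $\Pi_X$. A generic ***orbit*** $p+\mathbb Zv$ meets $W$ and $W'$ equally often. By (3), it meets each of $\Pi_X$ and $\mathbb R\times[0,h]$ exactly $k$ times.

An orbit with $k$ points in $G$ therefore has no point in $W\setminus G$. It follows that $W\setminus G$ consists of a left and a right ***hook***, each within $O(w^2)$ of a wall. The right hook lies below the band if $\delta>0$, and above it if $\delta<0$. The left hook lies on the opposite side of the band. If $\delta=0$, both are empty.

Write $\epsilon$ for any quantity that is $O(w^2\theta)$. At the right wall, let $\Pi_X\cup\Pi_Y$ extend a distance $a$ above the band and $b$ below it. Since $\Pi_Y=\Pi_X-v$ and these planks cover $G$,
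$$a+b=h/k+\epsilon,\qquad a\ge\tan\theta,\qquad b\ge0.\tag{4}$$
In particular, $\epsilon=o(h/k)$. Apart from slivers of thickness $\epsilon$, each hook lies in a cell adjacent to the band. Call the corresponding end of that cell ***hooked***.

**Case B-1: one neighbor meets the block with an end that is not hooked.** Turning $Q$ by $\pi$ and exchanging $X$ and $Y$ if necessary, assume this is at the right. Then $W'$ ends along a segment $V$ perpendicular to the rails, except within $\epsilon$ of the rails. Since $W$ and $W'$ meet the same orbits, $V$ lies within $O(w^2)$ of the wall.

By Lemma 5.6, $V$ is not parallel to $v$. When $p$ crosses $V$ at a generic point, the number of points of its orbit in $W'$ drops by one. Here we exclude heights within $\epsilon$ of those of the endpoints of $V$, modulo $h/k$. The count in $W$ must drop too. No side of $G$ is parallel to $V$, so the orbit meets the boundary of the right hook.

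The vertical extent of $V$ is $h+\epsilon$. So the heights of the right hook cover all residues modulo $h/k$, up to measure $\epsilon$. If $\delta\ge0$, these heights lie in an interval of length
$$b+\epsilon\le h/k-\tan\theta+\epsilon,$$
which is too short. Hence $\delta<0$ and $a=h/k+\epsilon$.

The upper endpoint of $V$ is now at height $h+h/k+\epsilon$. Take a generic $p\in V$ with height between $h$ and $h+h/k$, omitting margins of size $\epsilon$. The orbit count in $W'$ drops from $k$ to $k-1$ at $p$. The only point of this orbit that can lie in a hook is $p$ itself. Thus the orbit has exactly $k-1$ points in $G$, which means that the abscissa $s$ of $p$ satisfies
$$1-|\delta|<s\le1-|\delta|+|\delta|/k .$$
But these points of $V$ have horizontal extent $(1-o(1))(h/k)\tan\theta$. So $|\delta|\ge(1-o(1))\,w\tan\theta$, contradicting $|\delta|<w\tan(\theta/2)$.

**Case B-2: both neighbors meet the block with hooked ends.** By Lemma 3.2, some track starts on the right side of $G$ with segments of length at least $cw$, for a constant $c>0$. It can enter a stacked piece only at a hooked end, and these ends are $R$-linked only to the block. So every $R$-link of the track either joins $X$ to $Y$ or crosses one of the two joints of the block.

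In a stacked piece, its segments lie within $O(w^2)$ of a wall, so they make angle $O(w)$ with the vertical. Hence every segment of the track has angle $j\theta=O(w)$ from the vertical, for a well-defined integer $j$.

Within $X\cup Y$, the track moves by multiples of $v$ while staying in the two planks. So it always remains within $o(1)$ of a wall. Give a segment the sign $(-1)^j$ if its piece lies on the side away from that wall, and the opposite sign otherwise.

Every link reverses this sign.

- A $Q$-link, or an $R$-link between $X$ and $Y$, preserves $j$ and changes the side.
- An $R$-link across a joint changes $j$ by one. It preserves the side, because the two cells approach the joint from opposite directions.

The track begins and ends on walls, with sign $+1$ at both ends. Its first and last links are $R$-links, so it has an odd number of links. This is a contradiction. ∎

*Proof of Theorem 1.1.* Lemmas 5.3, 5.4, 5.5, and 5.7 show that, for large $n$, every dissection with $n+1$ pieces has all tilts zero, after possibly turning $Q$ by $\pi/2$. Lemma 3.3 then gives $x=n+1/p$. Proposition 2.2 supplies the upper bounds and the integer values of $x$. ∎

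## 6 Conclusion

For all sufficiently long rectangles, the classical dissections into a square use the fewest possible unflipped polygonal pieces. Several questions remain.

- Does Theorem 1.1 hold for every $x>1$? By Lemma 3.3, a counterexample must have a tilted piece.
- Does it hold when pieces may be flipped? Lemma 3.3 is unaffected, but the angles along a track can then cancel.
- Can curved or disconnected pieces save a piece for some $x$?

## References

The historical attributions to [9–11] follow our recollection of the translations in [8]. The proofs do not depend on them.

1. T. Bang. A solution of the "plank problem". *Proc. Amer. Math. Soc.* 2 (1951), 990–993.
2. J. Bosboom, E. D. Demaine, M. L. Demaine, J. Lynch, P. Manurangsi, M. Rudoy, and A. Yodpinyanee. Dissection with the fewest pieces is hard, even to approximate. arXiv:1512.06706.
3. M. J. Cohn. Economical triangle-square dissection. *Geom. Dedicata* 3 (1975), 447–467.
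4. E. D. Demaine, T. Kamata, and R. Uehara. Dudeney's dissection is optimal. arXiv:2412.03865.
5. G. N. Frederickson. *Dissections: Plane and Fancy*. Cambridge University Press, 1997.
6. E. Kranakis, D. Krizanc, and J. Urrutia. Efficient regular polygon dissections. *Geom. Dedicata* 80 (2000), 247–262.
7. G. Levitt. On the cost of generating an equivalence relation. *Ergodic Theory Dynam. Systems* 15 (1995), 1173–1181.
8. A. McFarland, J. McFarland, and J. T. Smith, editors. *Alfred Tarski: Early Work in Poland—Geometry and Teaching*. Birkhäuser, 2014.
9. H. Moese. A contribution to the problem of A. Tarski "On the degree of equivalence of polygons" (in Polish). *Parametr* 2 (1932).
10. A. Tarski. On the degree of equivalence of polygons (in Polish). *Młody Matematyk* 1 (1931).
11. A. Tarski. Remarks on the degree of equivalence of polygons (in Polish). *Parametr* 2 (1932).
12. Regular polygons with at least five sides cannot be cut into two pieces that form a rectangle. Preprint, arXiv:2612.28841.
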